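# When does modal clustering converge? Arbitrary laws on Hilbert space, the quasianalytic threshold, and a divergent mean shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciollaro, Genovese and Wang proved that gradient ascent paths of the pseudo-density $p(x)=E\,k(\|x-X\|^2)$ converge, assuming that the random curve $X$ is smooth and that the critical points of $p$ are isolated. We remove the first assumption for all their kernels. For the Gaussian kernel, and for every kernel in a quasianalytic Denjoy–Carleman class, we remove both: every path converges, for every probability law on a separable Hilbert space. Quasianalyticity is the exact threshold among these classes. For every compactly supported kernel there is a smooth law under which most paths do not converge. Finally, we construct a smooth, strictly convex, decreasing profile, arbitrarily close to the Gaussian one, and a finite data set in $\mathbb R^3$ on which mean shift does not converge. This disproves the convergence statement of Comaniciu and Meer (2002).

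## 1. Introduction

### 1.1 Setting

Let $H$ be a real separable Hilbert space, let $P$ be a Borel probability measure on $H$, and let $X\sim P$. Call a $C^1$ profile $k:[0,\infty)\to[0,\infty)$ **admissible** if, with $g=-2k'$:

- $k(0)>0$, $k(s)\to0$ as $s\to\infty$, and $g>0$ wherever $k>0$;
- $g$ is locally Lipschitz on $[0,\infty)$, and $(1+\sqrt s)\,g(s)+s|g'(s)|$ is essentially bounded.

The bandwidth is absorbed into $k$. Examples are $e^{-s}$, $(1+s)^{-\beta}$ with $\beta>0$, $(1-s)_+^2$ and $(1-s)_+^3$. Put
$$p(x)=E\,k(\|x-X\|^2),\qquad q(x)=E\,g(\|x-X\|^2),\qquad m(x)=\frac{E[g(\|x-X\|^2)X]}{q(x)},$$
with $m(x)=x$ when $q(x)=0$. Then
$$\nabla p(x)=q(x)\,(m(x)-x). \tag{1}$$

A **path** is a solution of $\dot x=\nabla p(x)$ for $t\ge0$. A **mean shift sequence** satisfies $x_{n+1}=m(x_n)$. An **orbit** means a path or, when $k$ is convex, a mean shift sequence. Modal clustering groups points according to the limits of their orbits, so it is defined only where these limits exist.

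### 1.2 Previous results

**Functional data.** Ciollaro, Genovese and Wang [CGW, Theorem 1] take $H=L^2[0,1]$ and curves vanishing at $0$. They prove that a path starting in $H^1_0=\{x\in H^1:x(0)=0\}$ converges in $L^2$ to a critical point, under the following hypotheses.

- (H1), (H2): $k=K(\cdot/h)$ satisfies derivative bounds, and $K'+K\le0$. For nonzero $K$ these imply admissibility.
- (H3): $X\in H^1$ almost surely, and $E\|X\|_{H^1}<\infty$.
- (H4): the critical points with $p>0$ are isolated.

Their proof rests on the compact embedding $H^1\subset L^2$. I know of no stronger result for general laws in infinite dimensions. Functional mean shift is discussed in [CGLW].

**Finite samples in $\mathbb R^d$.** Comaniciu and Meer [CM, Theorem 1] asserted that mean shift converges for every convex decreasing profile. Li, Hu and Wu [LHW] found the proof to be incorrect, and proved convergence when there are finitely many critical points. Aliyari Ghassabeh [AG] proved convergence for $d=1$. The most general results are due to Yamasaki and Tanaka, for analytic kernels [YT1] and for subanalytic kernels with Lipschitz gradient [YT2]. Pal [Pa] treats completely monotone profiles at large bandwidth. The general statement is described as open in [Pa] and in [PDHA].

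Finite Gaussian mixtures are now known to have finitely many critical points [W, AR, O]. This gives (H4) for the Gaussian kernel and finitely supported $P$. It does not extend to general $P$: the uniform law on a large circle produces a circle of modes.

Smooth functions with nonconvergent gradient paths are classical [PdM, AMA]. In those examples the function is chosen freely, whereas here it must be a positive mixture of translates of one radial kernel.

### 1.3 New results

**Theorem 1 (no smoothness or moments are needed).** *Let $k$ be admissible and $P$ arbitrary.*

*(a) Every orbit, from any starting point in $H$, is relatively compact. Its cluster points form a nonempty connected set of critical points. In particular, (H4) alone implies that every orbit converges.*

*(b) Let $\mathbb B$ be a separable Banach space continuously embedded in $H$, with $X\in\mathbb B$ almost surely and $E\|X\|_{\mathbb B}<\infty$. Every orbit that starts in $\mathbb B$ and converges in $H$ also converges in $\mathbb B$.*

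Thus (H3) can be deleted from the theorem of [CGW]. If it is kept, the convergence holds in $H^1$.

To remove (H4), call $M=(M_j)_{j\ge0}$ a **weight sequence** if it is nondecreasing and log-convex, $M_0=1$, and $M_{j+1}\le C^{j+1}M_j$ for some $C$. It is **quasianalytic** if
$$\sum_j\frac{M_j}{(j+1)M_{j+1}}=\infty .$$
Let $\mathcal K_M$ be the set of admissible $k\in C^\infty[0,\infty)$ for which there are $A,B$ with
$$\sup_{a,t\in\mathbb R}\big|\partial_t^j\,k(a^2+t^2)\big|\le AB^j\,j!\,M_j\qquad(j\ge0). \tag{2}$$

Suppose $k$ extends to a bounded holomorphic function on $\{\operatorname{Re}s>-c\}$ for some $c>0$. Cauchy's estimates then give (2) with the quasianalytic sequence $M_j=1$. This covers $e^{-s/h}$ and $(1+s/h)^{-\beta}$ for every $h>0$.

**Theorem 2 (convergence for every law).** *Let $M$ be quasianalytic, let $k\in\mathcal K_M$, and let $P$ be arbitrary. Then every orbit has finite length and converges to a critical point $x_\infty$. Moreover, for each $\delta>0$:*

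- *$p$ has finitely many critical values in $[\delta,\infty)$;*
- *the paths starting in $\{p\ge\delta\}$ have uniformly bounded length;*
- *there is $\rho>0$ such that each orbit starting in $\{p\ge\delta\}$ satisfies $\|x(t)-x_\infty\|=O(t^{-\rho})$, respectively $\|x_n-x_\infty\|=O(n^{-\rho})$.*

**Theorem 3 (every compactly supported kernel fails).** *Let $k$ be admissible with compact support, and let $\varepsilon>0$. There is a law $P$ on $\mathbb R^2$ with a $C_c^\infty$ density such that, with probability at least $1-\varepsilon$, neither the path nor the mean shift sequence started at $X$ converges.*

Embed $\mathbb R^2$ isometrically in $L^2[0,1]$ as a plane of smooth functions vanishing at $0$. Then (H3) holds, and the dynamics in the plane are unchanged. So (H4) cannot be dropped for the kernel $(1-s)_+^3$ proposed in [CGW]. For that kernel, mean shift converges on every finite sample [YT2], but the population clustering can be undefined on most of the population.

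**Corollary 4 (the exact threshold).** *Let $\dim H\ge2$ and let $M$ be a weight sequence. All paths converge, for all $P$ and all $k\in\mathcal K_M$, if and only if $M$ is quasianalytic. The same equivalence holds for mean shift with convex $k\in\mathcal K_M$.*

**Theorem 5 (mean shift can fail on a finite sample).** *Let $k_0\in C^\infty[0,\infty)$ satisfy $k_0'<0<k_0''$ and decay, with all its derivatives, faster than every power; for example, $k_0(s)=e^{-s}$. Let $r\in\mathbb N$. There are a finite set $Y\subset\mathbb R^3$ containing $0$ and a compact interval $\mathcal I$ with the following property.*

*For every $\varepsilon>0$ there is a smooth admissible profile $k$ with*
$$k'<0<k'',\qquad \operatorname{supp}(k-k_0)\subset\mathcal I,\qquad \|k-k_0\|_{C^r}<\varepsilon,$$
*such that, for $P$ uniform on $Y$, the mean shift sequence started at the data point $0$ does not converge. Its cluster points form a nondegenerate circular arc. The same statement holds for the path started at $0$, with a possibly different $k$.*

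Theorem 5 disproves the assertion of [CM] in every dimension $d\ge3$. I do not settle the finite-sample question for $d=2$. As in [CGW], the limits in Theorems 1 and 2 are critical points and need not be local maxima.

## 2. Compactness: proof of Theorem 1

Write $\Phi(y)=k(\|y\|^2)$, so that $\nabla\Phi(y)=-g(\|y\|^2)y$. If $\|y'\|\le\|y\|$, then
$$\|\nabla\Phi(y)-\nabla\Phi(y')\|\le\|g\|_\infty\|y-y'\|+\int_{\|y'\|}^{\|y\|}2t^2|g'(t^2)|\,dt .$$
Hence there is $L=L(k)$ such that $\nabla\Phi$ is bounded by $L$ and is $L$-Lipschitz. The same holds for $\nabla p(x)=E\,\nabla\Phi(x-X)$. So paths exist for all time and are unique. Admissibility also implies that $t\mapsto g(t^2)$ is Lipschitz.

If $p(x_0)=0$, then $x_0$ minimizes $p$ and its orbit is constant. We may therefore work in $S_\delta=\{p\ge\delta\}$ with $\delta>0$. The next lemma replaces the compact embedding by the tightness of $P$, which is automatic.

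**Lemma 6.** *The set $S_\delta$ is bounded, $\inf_{S_\delta}q>0$, and $m(S_\delta)$ is relatively compact. Consequently, every sequence in $S_\delta$ along which $\nabla p\to0$ has a convergent subsequence.*

*Proof.* By dominated convergence, $p(x)\to0$ as $\|x\|\to\infty$. So $S_\delta$ is bounded.

On the compact set $\{k\ge\delta/2\}$ we have $g\ge c>0$. Thus $k\le\delta/2+k(0)g/c$ everywhere. Taking expectations gives $q\ge c\delta/(2k(0))$ on $S_\delta$.

For $x\in S_\delta$ and $y\in H$,
$$g(\|x-y\|^2)\|y\|\le L+\|g\|_\infty\|x\|\le C_\delta .$$
Given $\epsilon>0$, choose a compact set $D$ with $P(D)>1-\epsilon$. Then $q(x)m(x)$ is within $C_\delta\epsilon$ of $E[g(\|x-X\|^2)X\,1_{X\in D}]$. The latter vector lies in the compact set $\|g\|_\infty\,\overline{\operatorname{conv}}(D\cup\{0\})$. So $(qm)(S_\delta)$ is totally bounded. Since $q$ is bounded above and away from zero on $S_\delta$, the set $m(S_\delta)$ is relatively compact.

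Finally, $\nabla p(x_n)\to0$ implies $x_n-m(x_n)\to0$ by (1). This gives the last assertion. ∎

*Proof of Theorem 1(a).* Let $\delta=p(x_0)>0$. Along a path, $\frac d{dt}p(x(t))=\|\nabla p(x(t))\|^2$, so the path stays in $S_\delta$. Put $Q(t)=\int_0^tq(x(s))\,ds$. By (1),
$$x(t)=e^{-Q(t)}x_0+\int_0^te^{Q(s)-Q(t)}q(x(s))\,m(x(s))\,ds. \tag{3}$$
The weights in (3) have total mass one. So the path lies in the compact set $\overline{\operatorname{conv}}(\{x_0\}\cup m(S_\delta))$. The function $t\mapsto\|\nabla p(x(t))\|$ is Lipschitz and square integrable, so it tends to $0$.

For mean shift, convexity gives $k(s')\ge k(s)-\frac12g(s)(s'-s)$. Take $s=\|x-X\|^2$ and $s'=\|m(x)-X\|^2$, and integrate. This gives the ascent inequality of [CM]:
$$p(m(x))-p(x)\ge\tfrac12q(x)\|m(x)-x\|^2. \tag{4}$$
Hence $x_n\in S_\delta\cap m(S_\delta)$ for $n\ge1$, and $\sum\|x_{n+1}-x_n\|^2<\infty$. In particular $\nabla p(x_n)\to0$.

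In both cases the orbit is relatively compact and its cluster points are critical points in $S_\delta$. The cluster set of a relatively compact continuous curve is connected. So is that of a relatively compact sequence whose steps tend to zero. Under (H4) the cluster set is therefore a single point. ∎

*Proof of Theorem 1(b).* The expectation defining $qm$ is now a Bochner integral in $\mathbb B$, of norm at most $\|g\|_\infty E\|X\|_{\mathbb B}$. Since $t\mapsto g(t^2)$ is Lipschitz,
$$\|q(x)m(x)-q(x')m(x')\|_{\mathbb B}\le C\|x-x'\|\,E\|X\|_{\mathbb B}.$$
So $m$ is continuous from $S_\delta$, with the norm of $H$, into $\mathbb B$.

The limit $x_\infty$ is critical, so $m(x_\infty)=x_\infty$. This proves the claim for mean shift. For a path, $m(x(s))\to x_\infty$ in $\mathbb B$ and $Q(t)\to\infty$. The claim follows from (3), read in $\mathbb B$. ∎

## 3. Quasianalytic kernels: proof of Theorem 2

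We use the following result of Bierstone and Milman [BM, §6].

> Let $M$ be a quasianalytic weight sequence. Suppose $f$ is smooth near $0\in\mathbb R^d$, with $\|D^jf\|\le AB^jj!M_j$ there for all $j$. Then there are $\vartheta\in(0,1)$ and $C$ such that $|f-f(0)|^\vartheta\le C|\nabla f|$ near $0$.

Increasing $\vartheta$, we may assume $\vartheta>1/2$. Such an inequality can fail in infinite dimensions even for quadratic forms. It holds for $p$ because the Hessian of $p$ is Fredholm wherever $p>0$. The reduction below follows Simon [Si], and the estimate of the inverse map is the classical method of majorants (compare [BM, §4]).

**Lemma 7.** *Under the hypotheses of Theorem 2, let $a$ be a critical point with $p(a)>0$. There are $\vartheta\in(1/2,1)$ and $C$ such that $|p(x)-p(a)|^\vartheta\le C\|\nabla p(x)\|$ for $x$ near $a$.*

*Proof.* **Derivatives of $p$.** For a unit vector $v$, the function $t\mapsto\|y+tv\|^2$ has the form $b^2+(t+\langle y,v\rangle)^2$. Thus (2) bounds $D^j\Phi(y)[v,\dots,v]$. Polarization costs a factor at most $j^j/j!\le e^j$. These bounds are uniform in $y$, so we may differentiate under the expectation. Hence $p$ is smooth, and $\|D^jp\|\le A(eB)^jj!M_j$.

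The Hessian is
$$D^2p(a)=-q(a)\,\mathrm{Id}+4E\big[k''(\|a-X\|^2)\,(X-a)\otimes(X-a)\big].$$
The integrand is a bounded continuous function of $X$ with values in the compact operators, so its expectation is compact. Also $q(a)>0$ by Lemma 6. Therefore $\mathcal N=\ker D^2p(a)$ is finite dimensional. If $\Pi$ is the orthogonal projection onto $\mathcal N$, the spectral theorem shows that $D^2p(a)+\Pi$ is invertible.

It follows that $F(y)=\nabla p(a+y)+\Pi y$ has a smooth local inverse $\Psi$ with $\Psi(0)=0$. We take $\Psi$ to be defined on a ball on which $\|D\Psi\|\le c_1$.

**Derivatives of $\Psi$.** Since $M_{j+1}\le C^{2j+1}M_{j-1}$, we can enlarge $A$ and $B$ so that
$$\|D^jF\|,\ \|D^jp\|\le AB^jj!M_{j-1}\qquad(j\ge1).$$
Let $\psi_n=\sup\|D^n\Psi\|/n!$. Faà di Bruno's formula for $F\circ\Psi=\mathrm{id}$ gives, for $n\ge2$,
$$\psi_n\le c_1\sum_{j=2}^nAB^jM_{j-1}\sum_{\substack{n_1+\dots+n_j=n\\ n_i\ge1}}\psi_{n_1}\cdots\psi_{n_j}.$$
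Log-convexity gives $M_iM_l\le M_{i+l}$, and hence $M_{j-1}\prod_iM_{n_i-1}\le M_{n-1}$.

Let $c(z)=\sum_{n\ge1}c_nz^n$ be the analytic solution near $0$ of
$$c=c_1z+c_1A\sum_{j\ge2}(Bc)^j,$$
given by the implicit function theorem. Induction yields $\psi_n\le c_nM_{n-1}$. A second application of Faà di Bruno's formula bounds $\|D^n[p(a+\Psi)]\|/n!$ by $M_{n-1}$ times the $n$th Taylor coefficient of the analytic function $A\sum_{j\ge1}(Bc(z))^j$.

Thus $f(\xi)=p(a+\Psi(\xi))$, for $\xi\in\mathcal N$ near $0$, satisfies the hypothesis of the Bierstone–Milman inequality. (If $\mathcal N=\{0\}$, that inequality is trivial.)

**Comparison of $p$ and $f$.** For small $y$, put $\xi=\Pi y$ and $\epsilon=\|\nabla p(a+y)\|\le L$. Since $\|F(y)-\xi\|=\epsilon$, we have $\|y-\Psi(\xi)\|\le c_1\epsilon$. So $\|\nabla p\|\le(1+Lc_1)\epsilon$ on the segment from $a+y$ to $a+\Psi(\xi)$. Consequently
$$|p(a+y)-f(\xi)|\le C\epsilon^2,\qquad|\nabla f(\xi)|\le C\epsilon .$$
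Therefore $|p(a+y)-p(a)|\le C(\epsilon^2+\epsilon^{1/\vartheta})\le C'\epsilon^{1/\vartheta}$. ∎

*Proof of Theorem 2.* Assume $S_\delta\ne\emptyset$. Its critical points form a nonempty compact set, by Theorem 1 and Lemma 6. Cover this set by finitely many open neighbourhoods from Lemma 7. Within each one, all critical points have the same value. So the set $V$ of critical values in $[\delta,\infty)$ is finite.

On the rest of $S_\delta$, Lemma 6 bounds $\|\nabla p\|$ away from zero. Since $p$ is bounded, taking the largest of the finitely many exponents gives
$$\operatorname{dist}(p(x),V)^\vartheta\le C\|\nabla p(x)\|\qquad(x\in S_\delta). \tag{5}$$

We finish with Łojasiewicz's length argument and its discrete version [AMA]. Parametrize a nonconstant path by the value of $p$. Its length is
$$\int\frac{dp}{\|\nabla p\|}\le C\int_\delta^{k(0)}\operatorname{dist}(v,V)^{-\vartheta}\,dv<\infty .$$
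This bound is uniform, and the path converges.

Let $e(t)=p(x_\infty)-p(x(t))$. For large $t$ we have $e(t)=\operatorname{dist}(p(x(t)),V)$. Then (5) gives $e'\le-ce^{2\vartheta}$, so $e(t)=O(t^{-1/(2\vartheta-1)})$. The length remaining after time $t$ is at most $Ce(t)^{1-\vartheta}$. This gives the rate with $\rho=(1-\vartheta)/(2\vartheta-1)$.

For mean shift, $\lim p(x_n)\in V$ by Theorem 1. Put $e_n=\lim_lp(x_l)-p(x_n)$ and $d_n=\|x_{n+1}-x_n\|$. If some $e_n=0$, then (4) shows that the sequence is eventually constant. Otherwise (1), (4) and (5) give, for large $n$,
$$e_n-e_{n+1}\ge cd_n^2,\qquad d_n\ge ce_n^\vartheta .$$
By concavity of $e\mapsto e^{1-\vartheta}$ and convexity of $e\mapsto e^{1-2\vartheta}$,
$$e_n^{1-\vartheta}-e_{n+1}^{1-\vartheta}\ge c'd_n,\qquad e_{n+1}^{1-2\vartheta}-e_n^{1-2\vartheta}\ge c' .$$
Summing gives $\sum_{l\ge n}d_l\le Ce_n^{1-\vartheta}=O(n^{-\rho})$. ∎

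**Remark (the limit is estimable for every $P$).** Let $\hat p_n$ be the pseudo-density of the empirical law of $n$ independent observations, and let $\hat x_n(t)$ be its path from $x_0$. For fixed $x$ we have $E\|\nabla\hat p_n(x)-\nabla p(x)\|\le L/\sqrt n$. Gronwall's inequality then gives $E\|\hat x_n(t)-x(t)\|\le Lte^{Lt}/\sqrt n$. With $t_n=(\log n)/(4L)$, Theorem 2 yields $E\|\hat x_n(t_n)-x_\infty\|\to0$.

## 4. Compactly supported kernels: proofs of Theorem 3 and Corollary 4

Rescale so that $k>0$ exactly on $[0,1)$. Write points of $\mathbb R^2$ as $(s,z)$. The support of $\Phi$ is the closed unit disc.

We use the Titchmarsh–Lions theorem of supports [Hö, Theorem 4.3.3]: for compactly supported distributions $T_1,T_2$,
$$\operatorname{conv}\operatorname{supp}(T_1*T_2)=\operatorname{conv}\operatorname{supp}T_1+\operatorname{conv}\operatorname{supp}T_2 .$$
The following duality argument is in the style of Malgrange's approximation theorems.

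**Lemma 8.** *Let $F\in C^\infty(\mathbb R^2)$ have support in $\{s<c\}$. Then $F$ is a limit in $C^\infty(\mathbb R^2)$ of functions $\Phi*f$ with $f\in C_c^\infty(\{s<c-1\})$. All these functions vanish on $\{s\ge c\}$.*

*Proof.* Suppose a compactly supported distribution $T$ annihilates all such $\Phi*f$. Since $\Phi$ is even, $\Phi*T$ vanishes on $\{s<c-1\}$. The theorem of supports gives $\operatorname{supp}T\subset\{s\ge c\}$, so $T(F)=0$. Now apply the Hahn–Banach theorem. ∎

*Proof of Theorem 3.* We make the orbits follow translates of a graph that oscillates infinitely often as $s\uparrow0$.

Fix a large $\ell$, and put
$$R=[-\ell,0]\times[-\ell-2,\ell+2],\qquad R'=[-\ell,0)\times[-\ell,\ell],\qquad\eta=\frac1{4\ell}.$$
Let $a_0=-\infty$ and $a_j=-1/j$ for $j\ge1$. Choose $a_{j-1}<b_j<c_j<a_j$. Choose a smooth $\gamma:(-\infty,0)\to[0,1]$ that vanishes on $(-\infty,a_1]$ and that, near $[b_j,a_j]$, equals $0$ for odd $j$ and $1$ for even $j$.

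**Step 1: building blocks.** We construct smooth functions $f_j$, bounded together with each derivative, such that $F_j=\Phi*f_j$ vanishes for $s\ge a_j$ and
$$\partial_sF_j>0,\qquad|\partial_zF_j-\gamma'(s)\,\partial_sF_j|\le\eta\,\partial_sF_j\qquad\text{on }R\cap\{s<a_j\}. \tag{6}$$

Let $f_0(s)=-e^{1/(s+1)}$ for $s<-1$, and $f_0(s)=0$ otherwise. Regard $f_0$ as a function on the plane. Then $\psi=\Phi*f_0$ depends only on $s$, vanishes for $s\ge0$, and has $\psi'>0$ for $s<0$.

Let $\nu_j\in C_c^\infty(\mathbb R)$ equal $\gamma'$ on $(-\infty,b_j]$ and $0$ elsewhere. Let $\sigma_j(s,z)$ be the time-$z$ flow of the vector field $\nu_j$, started at $s$. A flow preserves its own vector field, so
$$\partial_s\sigma_j>0,\qquad\partial_z\sigma_j=\nu_j(s)\,\partial_s\sigma_j,\qquad\sigma_j(s,z)=s\ \text{ for }s\ge b_j .$$
Hence $F_j^*=\psi(\sigma_j-a_j)$ vanishes for $s\ge a_j$. For $s<a_j$ it satisfies $\partial_sF_j^*>0$ and $\partial_zF_j^*=\gamma'\,\partial_sF_j^*$.

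The function $F_j^*-\psi(s-a_j)$ is supported in $\{s\le b_j\}$. By Lemma 8, approximate it in $C^1(R)$ by a function $\Phi*\tilde f_j$ that vanishes for $s\ge c_j$. Set $f_j=f_0(s-a_j)+\tilde f_j$.

For $s\ge c_j$ we have $F_j=F_j^*$ exactly. On the compact set $R\cap\{s\le c_j\}$, the function $\partial_sF_j^*$ has a positive minimum and $\gamma'$ is bounded. So a close enough approximation gives (6).

**Step 2: the law.** Choose $d_j>0$ with
$$d_j\le\min(a_j-b_j,\ a_{j+1}-a_j),\qquad d_j\sup_{s\le a_{j+1}}|\gamma''(s)|\le\eta .$$
Let $q_*=\frac12\int_{\mathbb R^2}g(|y|^2)\,dy$. Choose $\lambda_i>0$ so small that $f=\sum_{i\ge1}\lambda_if_i$ converges uniformly with every derivative, $|f|\le1/2$, and
$$\lambda_i\sup_R\partial_sF_i\le2^{-i}q_*\min_{j\le i}d_j. \tag{7}$$

Take a smooth cutoff $0\le\chi\le1$ that equals $1$ within distance $2$ of $R$ and $0$ beyond distance $3$. Let $P$ have density $\kappa\chi(1+f)$, where $\kappa$ is the normalizing constant. The set $R'$ has area $2\ell^2$, and the rest of the support has area $O(\ell)$. So $P(R')\ge1-\varepsilon$ for large $\ell$.

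On $R$ we have $\nabla p=\kappa\sum\lambda_i\nabla F_i$ and $q\ge\kappa q_*$. The inequality in (6) is preserved by positive combinations. Therefore $\nabla p=0$ on $R\cap\{s=0\}$, and
$$\partial_sp>0,\qquad|\partial_zp-\gamma'\,\partial_sp|\le\eta\,\partial_sp\qquad\text{on }R\cap\{s<0\}. \tag{8}$$

**Step 3: paths.** Start in $R'$. While the path is in $R$, the coordinate $s$ increases. It cannot reach $0$, because that edge consists of equilibria. By (8), the total variation of $z-\gamma(s)$ is at most $\eta\ell=1/4$. So $|z|\le\ell+5/4$, and the path never leaves $R$.

Since $\partial_sp$ is bounded away from zero on compact subsets of $R\cap\{s<0\}$, we have $s\uparrow0$. Now $z-\gamma(s)$ converges, while $\gamma(s)$ takes both values $0$ and $1$ at arbitrarily late times. So $z$ does not converge.

**Step 4: mean shift.** The step is $(\Delta s,\Delta z)=\nabla p/q$. At a point of $R$ with $a_{j-1}\le s<a_j$, only the $F_i$ with $i\ge j$ contribute. So (7) gives $0<\Delta s\le d_j$, and hence $s+\Delta s<a_{j+1}$. By (8) and Taylor's formula,
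$$|\Delta(z-\gamma(s))|\le2\eta\,\Delta s .$$
By induction, a sequence started in $R'$ stays in $R\cap\{s<0\}$, and $z_n-\gamma(s_n)$ has total variation at most $1/2$. As before, $s_n\uparrow0$.

For each large $j$, the last iterate with $s_n<a_j$ has $s_n\ge a_{j-1}$, and therefore $s_n\ge a_j-d_j\ge b_j$. Thus $\gamma(s_n)$ takes each of the values $0$ and $1$ infinitely often. So $z_n$ does not converge. ∎

*Proof of Corollary 4.* Theorem 2 gives one direction.

If $M$ is not quasianalytic, there is a nonzero $\omega\ge0$ in $C_c^\infty(\mathbb R)$ with $|\omega^{(j)}|\le AB^jj!M_j$ [Hö, Theorem 1.3.5]. Translate it so that $\max\operatorname{supp}\omega=1$, and put
$$k(s)=e^{-s}\int_s^\infty(u-s)\,\omega(u)\,du .$$
This profile is positive exactly on $[0,1)$ and satisfies $k'+k\le0$, so it is admissible. It is convex, being a product of two nonnegative, nonincreasing, convex functions.

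The Denjoy–Carleman class of $M$ is closed under primitives, products and composition with polynomials [BM, §4]. Since $k(a^2+t^2)$ has compact support, (2) follows. Now apply Theorem 3 in a two-dimensional subspace of $H$. ∎

## 5. A finite sample: proof of Theorem 5

We may assume that $r\ge3$ is odd. Throughout this section we define $p$ and $q$ by sums over $Y$ instead of averages. This leaves $m$ unchanged and only rescales time for paths.

We first choose the data, and a profile near $k_0$, so that $p$ is a prescribed degenerate polynomial near $0$. We then steer the orbit by changing the profile near two squared distances, each of which belongs to a single data point.

### 5.1 Prescribing $p$ near a point

The first lemma is a variant of the averaging-set theorem of Seymour and Zaslavsky [SZ].

**Lemma 9.** *Let $J:\mathbb R^3\to\mathbb R^D$ be smooth and integrable, with $\int J=0$. Let $\mathcal E$ be the span of its values, and let $U\subset\mathbb R^3$ be open and dense. Then every $b\in\mathcal E$ equals $\sum_{z\in Z}J(z)$ for some finite set $Z\subset U$.*

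*Proof.* Let $\Sigma$ be the set of finite sums of elements of $J(U)$, with repetitions allowed. It is closed under addition.

A linear functional on $\mathcal E$ that is nonnegative on $J(U)$ is zero, because $\int J=0$. So $J(U)$ generates $\mathcal E$ as a convex cone, and finitely many of its elements already do. Rounding coefficients to integers shows that every point of $\mathcal E$ is within a fixed distance of $\Sigma$.

If a functional $\lambda$ annihilates the range of $DJ(z)$ for all $z\in U$, then $\lambda\circ J$ is constant and integrable, so $\lambda=0$ on $\mathcal E$. Hence there are distinct $z_1,\dots,z_n\in U$ at which the map $(z_i)\mapsto\sum J(z_i)$ is a submersion into $\mathcal E$. So $\Sigma$ contains a ball and, by addition, balls of every radius. Together with the previous paragraph, this gives $\Sigma=\mathcal E$.

Apply this conclusion to $U\setminus\{z_1,\dots,z_n\}$ to write $b=\sum_iJ(z_i)+\sum_lJ(z'_l)$, with no $z'_l$ equal to a $z_i$. Perturb the $z'_l$ slightly to make them distinct. The submersion property lets us restore the sum by moving the $z_i$ slightly. ∎

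Write $x=(\xi_1,\xi_2,\xi_3)$, and set
$$y_1=(1,0,0),\qquad y_2=(0,2,0),\qquad\ell_y(x)=|x-y|^2-|y|^2,$$
$$w=\ell_{y_1}-\ell_{y_2}=4\xi_2-2\xi_1,\qquad G=\xi_3w^r .$$

**Lemma 10.** *There is a finite set $Y\ni0,y_1,y_2$, in which $y_1$ and $y_2$ are the only points of norm $1$ and $2$ respectively, with the following property. There are smooth functions $k_1$, arbitrarily $C^r$-close to $k_0$ and equal to $k_0$ outside $\mathcal I=[0,1+\max_Y|y|^2]$, such that*
$$\sum_{y\in Y}k_1(|x-y|^2)=\mathrm{const}+G(x)\qquad\text{near }x=0. \tag{9}$$

*Proof.* Choose a finite set $Y_0\ni y_1,y_2$ of nonzero points with distinct norms, such that no nonzero polynomial of degree at most $2r$ vanishes on $Y_0$. A slightly perturbed large grid, together with $y_1$ and $y_2$, has these properties.

We claim that for $j\le2r$, every homogeneous polynomial of degree $j$ lies in $\operatorname{span}\{\ell_y^j:y\in Y_0\}$. Suppose a linear functional $\lambda$ on polynomials annihilates this span. Then $y\mapsto\lambda(\ell_y^j)$ is a polynomial of degree at most $j$ that vanishes on $Y_0$, so it is zero. Its part of degree $j$ shows that $\lambda(\langle\cdot,y\rangle^j)=0$ for all $y$. These powers span the homogeneous polynomials of degree $j$, which proves the claim.

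Let
$$J(y)=\big(\partial_x^\alpha\,k_0(|x-y|^2)\big|_{x=0}\big)_{1\le|\alpha|\le r}.$$
Its components are, up to sign, derivatives of a Schwartz function, so $\int J=0$. Apply Lemma 9, taking for $U$ the set of nonzero points whose norms do not occur in $Y_0$. We obtain a finite $Z\subset U$ such that $Y=\{0\}\cup Y_0\cup Z$ satisfies $\sum_{y\in Y}J(y)=0$.

Let $T_\sigma$ be the Taylor polynomial of $k_0$ of degree $r$ at $\sigma$, and put $\Omega(x)=\sum_{y\in Y}T_{|y|^2}(|x-y|^2)$. This polynomial has degree at most $2r$, and its derivatives of orders $1,\dots,r$ vanish at $0$. Since $G$ is homogeneous of degree $r+1$, the claim gives coefficients $c_{yj}$ with
$$G-\Omega+\Omega(0)=\sum_{y\in Y_0}\sum_{j=r+1}^{2r}c_{yj}\,\ell_y^j .$$

For $\sigma=|y|^2$ with $y\in Y_0$, let $\tilde T_\sigma(s)=T_\sigma(s)+\sum_jc_{yj}(s-\sigma)^j$. For the other squared norms occurring in $Y$, let $\tilde T_\sigma=T_\sigma$. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For small $\delta>0$ set
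$$k_1(s)=k_0(s)+\sum_\sigma\chi\Big(\frac{s-\sigma}\delta\Big)\big(\tilde T_\sigma(s)-k_0(s)\big),$$
where $\sigma$ runs over the distinct squared norms. Then (9) holds. Since $\tilde T_\sigma-k_0$ vanishes to order $r+1$ at $\sigma$, we have $\|k_1-k_0\|_{C^r}=O(\delta)$. ∎

On $\mathcal I$, the functions $k_0$, $-k_0'$ and $k_0''$ have positive minima. Decreasing $\varepsilon$, we may therefore assume that every smooth $k$ with $\operatorname{supp}(k-k_0)\subset\mathcal I$ and $\|k-k_0\|_{C^r}<\varepsilon$ is admissible and has $k'<0<k''$.

Fix $k_1$ from Lemma 10 with $\|k_1-k_0\|_{C^r}<\varepsilon/2$. Let $g_1,q_1,m_1$ be the associated functions. Near $0$ we have $m_1(x)=x+\nabla G(x)/q_1(x)$.

### 5.2 Coordinates

Put
$$\Lambda=1-\xi_1-\xi_2/2,\qquad\theta=\xi_3/\Lambda .$$
The level set $\{\theta=c\}$ lies in the plane $\{\xi_3=c\Lambda\}$, which contains $y_1$ and $y_2$.

We have $\nabla G=w^re_3+r\xi_3w^{r-1}\nabla w$, where $e_3=(0,0,1)$. The vectors $e_3$, $\nabla w$ and $\nabla\Lambda$ are mutually orthogonal. Hence, near $0$,
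$$\theta(m_1(x))=\theta(x)+W(x)^r,\qquad\text{where }W=w\,(q_1\Lambda)^{-1/r}. \tag{10}$$

The functions $\ell_{y_1},W,\theta$ vanish at $0$ and have independent differentials there. So they are local coordinates. Let $\Xi$ be the inverse coordinate map, defined near a cube $[-\mu,\mu]^3$. Take $\mu$ so small that, for $x$ in a neighbourhood of the image of the cube, (9) holds, $\Lambda\ge1/2$, and
$$\big||x-y|^2-|y_i|^2\big|\ge c_0>0\qquad(i=1,2,\ \ y\in Y\setminus\{y_i\}). \tag{11}$$

### 5.3 An oscillating curve

Let $\beta(t)=\exp(-1/(1-64t^2))$ for $|t|<1/8$, and $\beta(t)=0$ otherwise. Let $\omega$ be the $1$-periodic function equal to $\mu\,(\beta(t-\frac14)-\beta(t-\frac34))$ on $[0,1]$. Define
$$\Theta(t)=\int_0^t\omega,\qquad I(t,\tau)=\int_0^1\omega(t+v\tau)\,dv\quad(|\tau|<1/4).$$
The function $\Theta$ is periodic and nonconstant, satisfies $|\Theta|\le\mu$, and vanishes within distance $1/8$ of each integer. Also $\tau I(t,\tau)=\Theta(t+\tau)-\Theta(t)$.

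*The real root $I^{1/r}$ is smooth.* For every $j$ and every $a\in(0,1)$, the formula for $\beta$ gives $|\omega^{(j)}|\le C_{j,a}|\omega|^{1-a}$. The function $\omega$ does not change sign on an interval of length less than $1/4$. So Jensen's inequality gives $|\partial^\alpha I|\le C_{\alpha,a}|I|^{1-a}$. In particular, $I$ vanishes to infinite order at each of its zeros.

Off the zeros, a derivative of $I^{1/r}$ of order $j\ge1$ is a linear combination of terms $I^{1/r-l}\prod_{i=1}^l\partial^{\alpha_i}I$ with $l\le j$. Taking $a=1/(2rj)$ bounds it by $C|I|^{1/(2r)}$. Thus $I^{1/r}$ and each of these derivatives, extended by zero, is differentiable with zero derivative at every zero of $I$. Smoothness follows by induction.

Let $N$ be a large integer. For $t\ge N-1$ put $\tau(t)=e^{-rt}$ and $t^+=t+\tau(t)$, and define
$$\Gamma(t)=\Xi\Big(\frac1N-\frac1t,\ \ e^{-t}I(t,\tau(t))^{1/r},\ \ \Theta(t)\Big). \tag{12}$$
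Then $\Gamma(N)=0$, and (10) gives
$$\theta\big(m_1(\Gamma(t))\big)=\Theta(t^+)=\theta(\Gamma(t^+)). \tag{13}$$

Call a smooth function of $t\ge N-1$ **small** if it and each of its derivatives is $O(e^{-t})$, with constants independent of $N$. Each derivative of $\Gamma$ is bounded independently of $N$. The following functions are small:

- $w(\Gamma(t))$, by (12) and the definition of $W$;
- $m_1(\Gamma(t))-\Gamma(t)$, because $\nabla G$ is divisible by $w$;
- $\Gamma(t^+)-\Gamma(t)=\tau(t)\int_0^1\Gamma'(t+v\tau(t))\,dv$.

### 5.4 Making the curve invariant

By (13), the four points $y_1$, $y_2$, $\Gamma(t^+)$ and $m_1(\Gamma(t))$ lie in one plane, which is a graph over $(\xi_1,\xi_2)$. The determinant formed by the first two coordinates of $y_1-x$ and $y_2-x$ is $2\Lambda(x)$, which is at least $1$ on the curve. So there are unique $\alpha_1(t),\alpha_2(t)$ with
$$q_1(\Gamma(t))\big(m_1(\Gamma(t))-\Gamma(t^+)\big)+\sum_{i=1}^2\alpha_i(t)\big(y_i-\Gamma(t^+)\big)=0. \tag{14}$$
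By Cramer's rule, $\alpha_1$ and $\alpha_2$ are small.

We now realize $\alpha_i$ as a change in the weight of $y_i$. The squared distances $u_i(t)=|\Gamma(t)-y_i|^2$ are
$$u_1(t)=1+\frac1N-\frac1t,\qquad u_2(t)=4+\frac1N-\frac1t-w(\Gamma(t)).$$
For large $N$ they satisfy $u_i'\ge1/(2t^2)$, and each of their derivatives is bounded.

Fix a smooth $\zeta$ with $\zeta=0$ on $(-\infty,-1/2]$ and $\zeta=1$ on $[0,\infty)$. Define
$$\varphi_i(u_i(t))=\zeta(t-N)\,\alpha_i(t)\qquad(t\ge N-1),$$
and set $\varphi_i=0$ outside the range of $u_i$. For every $j\ge0$,
$$\varphi_i^{(j)}(u_i(t))=\Big(\frac1{u_i'}\frac d{dt}\Big)^j\big[\zeta(t-N)\alpha_i(t)\big]=O(t^{4j}e^{-t}),$$
uniformly in $N$. So all derivatives of $\varphi_i$ tend to zero at the right endpoint $|y_i|^2+1/N$. Near the left endpoint $\varphi_i$ vanishes. Hence $\varphi_i$ is smooth, it is supported within $O(1/N)$ of $|y_i|^2$, and $\|\varphi_i\|_{C^r}\to0$ as $N\to\infty$.

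Set
$$k(s)=k_1(s)+\frac12\int_s^\infty(\varphi_1+\varphi_2),\qquad\text{so that}\qquad g=g_1+\varphi_1+\varphi_2 .$$
For large $N$ we have $\operatorname{supp}(k-k_0)\subset\mathcal I$ and $\|k-k_0\|_{C^r}<\varepsilon$. By (11), at points of the curve $\varphi_i$ changes only the weight of $y_i$. Thus, for $t\ge N$, equation (14) reads
$$\sum_{y\in Y}g(|\Gamma(t)-y|^2)\,\big(y-\Gamma(t^+)\big)=0 .$$
In other words, $m(\Gamma(t))=\Gamma(t^+)$.

The mean shift sequence started at $0$ is therefore $x_n=\Gamma(t_n)$, where $t_0=N$ and $t_{n+1}=t_n+e^{-rt_n}$. We have $t_n\to\infty$ and $t_{n+1}-t_n\to0$. By (12), the set of cluster points is
$$\{\Xi(1/N,0,c):c\in\Theta(\mathbb R)\}.$$
This is a nondegenerate arc of the circle $\{\ell_{y_1}=1/N,\ w=0\}$. This proves Theorem 5 for mean shift.

### 5.5 The gradient path

Use the coordinate $W=w\Lambda^{-1/r}$ instead, so that $D\theta[\nabla G]=W^r$. In (12), replace $I(t,\tau(t))$ by $I(t,0)=\omega(t)$. Then, at the point $\Gamma(t)$,
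$$D\theta\big[\tau\Gamma'-\nabla G(\Gamma)\big]=\tau\omega-\tau\omega=0 .$$
The kernel of $D\theta$ at $\Gamma(t)$ is spanned by $y_1-\Gamma(t)$ and $y_2-\Gamma(t)$. So
$$\tau\Gamma'=\nabla G(\Gamma)+\sum_{i=1}^2\alpha_i\,(y_i-\Gamma),$$
and Cramer's rule again shows that $\alpha_1$ and $\alpha_2$ are small.

Define $\varphi_i$ and $k$ from these functions as in §5.4. Then $\nabla p(\Gamma(t))=\tau(t)\Gamma'(t)$ for $t\ge N$. The path from $0$ is thus $\Gamma$, traversed according to $\dot t=e^{-rt}$ from $t=N$. Since $t\to\infty$, its cluster points again form a nondegenerate circular arc. ∎
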